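\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\T{{\mathcal T}}
\def\PI{$q$P$_{\rm I}$}

\title{Almost good reduction of $q$-discrete Painlev\'e systems of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almost good reduction is a $p$-adic form of singularity confinement, which has been verified for a number of second order discrete Painlev\'e equations. We prove it for two families of unbounded order. The first extends the $q$-discrete Painlev\'e I equation to every order, and has the property for all primes and all unit parameters and initial values. The second consists of the Kajiwara--Noumi--Yamada systems of all types $(m,n)$. These have the property on their whole integral phase space when the parameters are non-resonant modulo $p$, and under an explicit rank condition when two row or column parameters resonate. In both families the initial data are recovered after a number of steps which is bounded independently of the prime.
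\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to define the time evolution of higher order $q$-discrete Painlev\'e systems over finite fields. An orbit of a rational mapping over $\F_p$ may run into a division by zero. Kanki, Mada, Tamizhmani and Tokihiro \cite{KMTT} proposed to lift the mapping to the $p$-adic numbers and to iterate until reduction modulo $p$ commutes with the evolution again. When this is always possible, the mapping is said to have an \emph{almost good reduction}.

The property was verified for the discrete and $q$-discrete Painlev\'e II equations in \cite{KMTT,KMT}, for $q$P$_{\rm III}$ and $q$P$_{\rm IV}$ in \cite{Kanki13}, and for \PI{} and $q$P$_{\rm V}$ in \cite{Kanki26}. These equations are all of second order, and the proofs compute the iterates along each singularity pattern. It was conjectured in \cite{KMTT} that the approach remains valid for other discrete Painlev\'e equations and for their generalisation by Kajiwara, Noumi and Yamada (KNY) \cite{KNY1,KNY2}. In higher order several singularities can occur together, and a list of patterns is no longer practical. Over $\mathbb C$, confinement of singular hypersurfaces has been established for some four-dimensional systems \cite{CT,STC}. For almost good reduction one must also treat every point of higher codimension, in every characteristic.

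We prove two results. Theorem \ref{thmA} gives almost good reduction, on unit initial values, for an extension of the \PI{} equation of \cite{Kanki26} to every order, with no condition on the prime. Theorem \ref{thmB} gives it for every KNY system under explicit non-resonance conditions, and thus proves the KNY part of the conjecture for non-resonant parameters. It also covers resonant row and column parameters when a rank condition holds. Both conclusions are stronger than almost good reduction: a suitable iterate is a local isomorphism over $\Z$, and its length is bounded independently of $p$.

No iterate is computed in the proofs. We let the evolution act on filtrations of the module defined by the Lax pair, where it has no singularities. A solution is regular when the filtrations are transversal. Modulo $p$ the step of the Lax pair is a root of unity, so there is a spectral curve, and the finiteness of its Picard group forces the filtrations back into transversal position.

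Several ingredients are borrowed. Spectral curves of periodic difference operators go back to \cite{vMM}, and our transversality is a version of the big cell of the Sato Grassmannian \cite{SW}. Autonomous systems of KNY type were linearised on complex Jacobians in \cite{ILP}. Curves over finite fields were used to solve the discrete KP equation in \cite{BD}, and Joshi and Roffelsen \cite{JR} obtained curves over finite fields from the Lax pair of \PI. Our contribution is an argument of this kind which applies at every point, allows singular curves, and lifts from the finite field to characteristic zero.

\section{The almost good reduction property}

\subsection{Definition (review)}
A tilde denotes reduction modulo $p$, of a $p$-adic integer or of the coefficients of a rational mapping. The following is the definition of \cite{KMTT}, with any number of variables.

\begin{dfn}
A non-autonomous rational system $(\phi_t)$ has an almost good reduction on a set of points with coordinates in $\Z_p$ if, for each time $t$ and each point $x$ of the set, there is $N\ge1$ such that $\phi_t^N=\phi_{t+N-1}\circ\cdots\circ\phi_t$ satisfies
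\begin{equation}\label{AGR}
\widetilde{\phi_t^N(x)}=\widetilde{\phi_t^N}(\tilde x).
\end{equation}
\end{dfn}

\subsection{Confined points}
We count the parameters among the coordinates. Each system below is then a single birational self-map $\Phi$ of a torus $\T=\mathbb G_m^r$ over $\Z$. Throughout, $k$ is a finite field.

\begin{dfn}
A point $\xi\in\T(k)$ is \emph{confined in $N$ steps}, $N\geq1$, if $\Phi^N$ maps a neighbourhood of $\xi$ in the scheme $\T$ isomorphically onto an open subset of $\T$. It is \emph{confined} if this holds for some $N$.
\end{dfn}

\begin{lem}\label{uniform}
{\rm(a)} If $\xi\in\T(\F_p)$ is confined in $N$ steps, then \eqref{AGR} holds, with finite non-zero values, at every point of $\T(\Z_p)$ above $\xi$.

{\rm(b)} There is $N_0$, depending only on $\Phi$, such that every confined point over every finite field is confined in at most $N_0$ steps.
\end{lem}

\begin{proof}
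(a) Each component of $\Phi^N$ is a quotient of two Laurent polynomials over $\Z$ which do not vanish at $\xi$. Such a quotient commutes with reduction.

(b) The set $\T_N$ of points where $\Phi^N$ is a local isomorphism is open. Since $\T$ is Noetherian, $\bigcup_N\T_N$ is a finite union of the $\T_N$.
\end{proof}

Given $\xi$, we write $R$ for the local ring of $\T$ at $\xi$ and $E$ for its field of fractions. We make our constructions over $R$ and extend scalars to $k$ or to $E$. Two standard facts will be used.

\begin{lem}\label{standard}
{\rm(a)} Let $M$ be a free $k[V^{\pm1}]$-module of finite rank, and let $U$ be an injective $k$-linear endomorphism with $VU=QUV$, where $Q\in k^\times$ has order $\nu$. Then $X=U^\nu$ is $k[V^{\pm1}]$-linear, and its characteristic polynomial depends on $V$ only through $Y=V^\nu$.

{\rm(b)} On an integral projective curve over $k$, every Cartier divisor of degree zero has a positive multiple which is principal.
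\end{lem}

\begin{proof}
(a) Over $k(V)$, the map $U$ is a semilinear bijection commuting with $X$. Hence the characteristic polynomial is invariant under $V\mapsto QV$.

(b) The degree zero class group of the normalisation is finite. The kernel of the pull-back of line bundles to the normalisation is a quotient of the unit group of a finite ring.
\end{proof}

\section{The \PI{} equations of higher order modulo a prime}

For $K\ge2$ we consider the equation of order $K$
\begin{equation}\label{qP1}
x_{t+K}\,x_t=\frac{aq^tP_t+b}{P_t^2},\qquad P_t=x_{t+1}x_{t+2}\cdots x_{t+K-1}.
\end{equation}
For $K=2$ this is the \PI{} equation of \cite{Kanki26}, with $a$ rescaled by $q$. The substitution $x_t=\tau_{t+1}\tau_{t-1}/\tau_t^2$ turns it into a non-autonomous Somos recurrence. Equations of this kind have been studied by means of cluster algebras in \cite{HI,Okubo}. Here $\T$ has coordinates $x_1,\dots,x_K,a,b,q$, and $\Phi$ sends them to $x_2,\dots,x_{K+1},aq,b,q$.

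\begin{thm}\label{thmA}
Every point of $\T(k)$ is confined. Consequently, for every prime $p$ and all $a,b,q\in\Z_p^\times$, equation \eqref{qP1} has an almost good reduction on $(\Z_p^\times)^K$, and the number of steps is bounded in terms of $K$ alone.
\end{thm}

\begin{proof}
(i) \emph{The Lax pair.} Put $Q=q^{2K}$, $\alpha=bq^{2K}/a^2$, $\sigma_t=q^t/x_t$, and
\[
u_t=-\frac{q^K}{a}\,x_{t-K+1}\cdots x_t,\qquad y_t=\frac{\alpha}{u_t}\qquad(t\ge K).
\]
Substitution of \eqref{qP1} gives $y_{t+1}-\sigma_{t+1}=u_t$ for $t\ge K$, and
\begin{equation}\label{compat}
y_{t-1}-q^K\sigma_{t-K}=u_t,\qquad y_{t-1}\sigma_t=q^K\sigma_{t-K}y_t\qquad(t>K).
\end{equation}
Let $M$ be the free $R[V^{\pm1}]$-module with basis $\psi_0,\psi_1$. Define $\psi_t\in M\otimes E$ by
\begin{equation}\label{lax1}
\psi_{t+1}=V\psi_{t-1}+\sigma_t\psi_t\qquad(t\geq1).
\end{equation}
The elements $\psi_0,\dots,\psi_{K+1}$ lie in $M$. We define $U:M\to M$ by $VU=QUV$ and by the case $t=K$ of
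\begin{equation}\label{lax2}
U\psi_{t-K}=q^{-Kt}(\psi_{t+1}-y_t\psi_t),\qquad
U\psi_{t-K+1}=q^{-K(t+1)}(V\psi_t-u_t\psi_{t+1}).
\end{equation}
Over $E$, the second formula is the first with $t+1$ in place of $t$. Both hold for all $t\ge K$ by induction: applying $U$ to \eqref{lax1} at $t-K$ and using \eqref{compat} gives
\begin{align*}
q^{K(t+1)}U\psi_{t-K+1}&=V\psi_t-y_{t-1}V\psi_{t-1}+q^K\sigma_{t-K}(\psi_{t+1}-y_t\psi_t)\\
&=V\psi_t-u_t\psi_{t+1}.
\end{align*}
The matrix of \eqref{lax2} with respect to $\psi_t,\psi_{t+1}$ has determinant $V-\alpha$, up to a unit constant.

(ii) \emph{Two filtrations.} Give $V^c\psi_t$ the level $2c+t$. Let $C_l\subset M$ be spanned by the $V^c\psi_0$ and $V^c\psi_1$ of level at most $l$, and let $\varepsilon_l\in C_l/C_{l-1}$ be the class of the one of level $l$. By \eqref{lax1}, any consecutive pair $\psi_{t-1},\psi_t$ gives a basis adapted to this filtration, and $\psi_t$ has leading term $\varepsilon_t$. This holds over $R$ for $1\le t\le K+1$, and over $E$ for all $t\geq1$.

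In $M\otimes_{R[V]}R[[V]]$ consider the $R[[V]]$-lattices
\[
\hat L_t=\langle\psi_t,\psi_{t+1}\rangle\quad(0\le t\le K),\qquad
\hat L_{K+1}=\langle\psi_{K+1},V\psi_K\rangle .
\]
Since $V-\alpha$ is a unit of $R[[V]]$, \eqref{lax2} gives $U\hat L_0=\hat L_K$ and $U\hat L_1=\hat L_{K+1}$. We may therefore define $\hat L_t$ for all $t\ge0$ by $\hat L_{t+K}=U\hat L_t$. Put $L_t=M\cap\hat L_t$. The quotients $M/L_t$ are free and commute with extension of scalars. Over $E$, \eqref{lax2} shows that $\psi_t\in L_t$ for all $t$. Moreover:
\begin{equation}\label{cyclic}
\begin{gathered}
L_t/L_{t+1}\text{ is free of rank one and killed by }V,\\
V\text{ does not kill }(L_t/L_{t+2})\otimes k .
\end{gathered}
\end{equation}
For $0\le t<K$ this follows from \eqref{lax1}, as $\sigma_{t+1}$ is a unit. The operator $U$ transports it to all $t$. Finally, the adapted bases show that
\begin{equation}\label{trans1}
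M=L_t\oplus C_{t-1}
\end{equation}
for $0\le t\le K+1$.

(iii) \emph{Return over $k$.} In this step we work over $k$, with the notation of Lemma \ref{standard}. The characteristic polynomial of $X$ has the form
\[
f=X^2-h(Y)X+cY^K(Y-\alpha^\nu),\qquad c\ne0,\quad \deg h\le (K+1)/2 ,
\]
because $\det U$ is a constant multiple of $V^K(V-\alpha)$ and $U$ raises levels by $K+1$. On $L_0/VL_0$ the map $U$ has image $k\psi_1$ and is non-zero on $\psi_1$. Hence $h(0)\ne0$.

Suppose that $f=(X-X_1)(X-X_2)$ with $X_1,X_2\in k[Y]$. Then both $X_i$ have degree $(K+1)/2>1$. One of them does not vanish at $Y=0$, so it divides $Y-\alpha^\nu$, which is absurd. Thus $f$ is irreducible.

Let $S=k[Y^{-1},XY^{-\lceil (K+1)/2\rceil}]$, a subring of the function field of $f=0$. It preserves every $C_l$. Gluing $\operatorname{Spec}S$ to $\operatorname{Spec}k[X,Y]/(f)$ gives an integral projective curve, of degree two over the $Y$-line. Let $D$ be the Cartier divisor with local equation $X^2$ above $Y=0$, $Y^K$ above $Y=\infty$, and $1$ elsewhere. Its degree is $2K-2K=0$, so $eD=\operatorname{div}g$ for some $e\ge1$.

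Put $N=2\nu Ke$. The function $g$ is a unit of $k[X,Y^{\pm1}]/(f)$, so $gM=M$. The function $gX^{-2e}$ is a unit above $Y=0$, and $gY^{-Ke}$ is a unit of $S$. Hence
\[
g\hat L_t=X^{2e}\hat L_t=\hat L_{t+N},\qquad gC_l=Y^{Ke}C_l=C_{l+N}.
\]
Therefore \eqref{trans1} holds over $k$ for $N\le t\le N+K+1$.

(iv) \emph{Lifting.} Condition \eqref{trans1} says that $L_0\cap C_{t-1}\to L_0/L_t$ is bijective. This is a map between free modules of rank $t$, so \eqref{trans1} holds over $R$ for the same values of $t$. For these $t$ there is a unique element of $L_t\cap C_t$ with leading term $\varepsilon_t$. By uniqueness over $E$ it is $\psi_t$. Thus $\psi_t\in M$, and \eqref{lax1} gives $\sigma_t\in R$ for $N+1\le t\le N+K$.

Suppose that one of these $\sigma_t$ vanishes in $k$. Over $k$ we then have $V\psi_{t-1}=\psi_{t+1}\in L_{t+1}$. But $\psi_{t-1}$ generates $L_{t-1}/L_t$, because $L_t\cap C_{t-1}=0$. This contradicts \eqref{cyclic}. Hence $x_{N+1},\dots,x_{N+K}$ are units of $R$.

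The map $\Phi$ preserves the form $\bigwedge dx_i/x_i$ up to sign, and acts on the parameters by an automorphism. So $\Phi^N$ is \'etale at $\xi$. Being birational, it is a local isomorphism. The last assertion follows from Lemma \ref{uniform}, since a change of the initial time only multiplies $a$ by a power of $q$.
\end{proof}

\section{The Kajiwara--Noumi--Yamada systems modulo a prime}

\subsection{The systems and the result}
Fix $m,n\ge2$. Now $\T$ has coordinates $q_1,q_2$ and $x_{ij}$ ($0\le i<m$, $0\le j<n$). We extend the indices by $x_{i+m,j}=q_1x_{ij}$ and $x_{i,j+n}=q_2x_{ij}$. Put
\[
P_{ij}=\sum_{c=0}^{n-1}\ \prod_{t=0}^{c-1}x_{i+1,j+t}\prod_{t=c+1}^{n-1}x_{i,j+t}.
\]
The involution $r_i$ ($i\in\Z/m\Z$) changes only the rows congruent to $i$ or $i+1$, by
\begin{equation}\label{Rmatrix}
x'_{ij}=q_2^{-1}x_{i+1,j}\frac{P_{i,j+1}}{P_{ij}},\qquad
x'_{i+1,j}=q_2\,x_{ij}\frac{P_{ij}}{P_{i,j+1}} .
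\end{equation}
The shift $\pi_1$ is $x'_{ij}=x_{i+1,j}$. The involutions $s_j$ and the shift $\pi_2$ are obtained by exchanging rows with columns and $(m,q_1)$ with $(n,q_2)$. After the substitution $j\mapsto-j$, this is the action of $\widetilde W(A^{(1)}_{m-1})\times\widetilde W(A^{(1)}_{n-1})$ in \cite[Section 4]{KNY2}.

Let $w$ be any word in $r_i,s_j,\pi_1^{\pm1},\pi_2^{\pm1}$, and let $\Phi$ be the resulting map of $\T$. The translations give the $q$-Painlev\'e systems of type $(m,n)$. Types $(2,3)$ and $(2,4)$ give the $q$P$_{\rm IV}$ and $q$P$_{\rm V}$ equations of \cite{KNY2}; for the relation of the latter to $q$P$_{\rm VI}$ see \cite{Takenawa}.

The parameters of the system are
\[
Q=q_1^nq_2^{-m},\qquad a_i=(-1)^nq_2^{-i}\prod_{j=0}^{n-1}x_{ij},\qquad b_j=q_1^{-j}\prod_{i=0}^{m-1}x_{ij}.
\]
They satisfy $a_{i+m}=Qa_i$ and $b_{j+n}=Q^{-1}b_j$. The phase space is a fibre of $x\mapsto(a,b)$ and has dimension $(m-1)(n-1)$. The telescoping identity
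\[
x_{i+1,j}P_{i,j+1}-q_2x_{ij}P_{ij}=\prod_{t=0}^{n-1}x_{i+1,j+t}-q_2\prod_{t=0}^{n-1}x_{i,j+t}
\]
shows that \eqref{Rmatrix} satisfies
\begin{equation}\label{refactor}
x'_{ij}x'_{i+1,j}=x_{ij}x_{i+1,j},\qquad x'_{i,j+1}+x'_{i+1,j}=x_{i,j+1}+x_{i+1,j}.
\end{equation}
Also $r_i$ exchanges $a_i$ with $a_{i+1}$ and fixes every $b_j$.

For $\xi\in\T(k)$ consider the following conditions, where angle brackets denote subgroups of $k^\times$.
\begin{itemize}
\item[(R1)] $a_i/a_{i'}\notin\langle Q\rangle$ for $0\le i<i'<m$.
\item[(R2)] $b_j/b_{j'}\notin\langle Q\rangle$ for $0\le j<j'<n$.
\item[(R3)] $\bigl(\prod_{i\in I}a_i/\prod_{j\in J}b_j\bigr)^2\notin\langle q_1,q_2\rangle$ for all non-empty proper subsets $I\subset\{0,\dots,m-1\}$ and $J\subset\{0,\dots,n-1\}$ with $n|I|=m|J|$.
\end{itemize}
Condition (R3) is empty when $m$ and $n$ are coprime. To allow resonances we use the $n\times n$ matrices
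\[
G_i(z)=\operatorname{diag}(x_{i0},\dots,x_{i,n-1})+\sum_{j=0}^{n-2}e_{j,j+1}+q_2^iz\,e_{n-1,0},
\]
where the $e_{jj'}$ are matrix units. Note that $\det G_i(z)=(-1)^{n-1}q_2^i(z-a_i)$.
\begin{itemize}
\item[(L1)] If $i<i'$, $i\not\equiv i'\pmod m$, $a_i=a_{i'}=\lambda$, and $a_t\neq\lambda$ for $i<t<i'$, then $G_{i'}(\lambda)\cdots G_{i+1}(\lambda)G_i(\lambda)$ has rank $n-1$.
\item[(L2)] The transposed array $(-x_{ji})$ satisfies (L1).
\end{itemize}
Under (R1) there are no such pairs, so (R1) implies (L1). Likewise (R2) implies (L2).

\begin{thm}\label{thmB}
Let $\xi\in\T(k)$ satisfy {\rm(R3)}. Assume {\rm(L1)} if $w$ contains some $r_i$, and {\rm(L2)} if $w$ contains some $s_j$. Then $\xi$ is confined.

In particular, suppose that $q_1,q_2,a_i,b_j\in\Z_p^\times$ satisfy {\rm(R1)--(R3)} modulo $p$. Then the system has an almost good reduction on the set of all points of its phase space with coordinates in $\Z_p$. The number of steps is bounded in terms of $m,n,w$ alone.
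\end{thm}

The second part follows from the first and Lemma \ref{uniform}. Indeed, integral coordinates with unit row products are units, and (R1)--(R3) are preserved by the generators.

As an example take $m=2$, write $x_j=x_{0j}$, $y_j=x_{1j}$, and apply $r_0$ followed by $\pi_1$:
\[
\bar x_j=q_2x_j\frac{P_{0j}}{P_{0,j+1}},\qquad \bar y_j=\frac{q_1}{q_2}\,y_j\frac{P_{0,j+1}}{P_{0j}} .
\]
This system has order $n-1$. For odd $n$, the single condition $\tilde a_0/\tilde a_1\notin\langle\tilde Q\rangle$ gives almost good reduction.

\subsection{The linear problem}
Let $M$ be the $R$-module with generators $\psi_{ij}$, $(i,j)\in\Z^2$, and relations
\begin{equation}\label{linear}
\psi_{i+1,j}=\psi_{i,j+1}+x_{ij}\psi_{ij}.
\end{equation}
The formulas $U\psi_{ij}=q_1^{-i-j}\psi_{i+m,j}$ and $V\psi_{ij}=q_2^{-i-j}\psi_{i,j+n}$ define automorphisms with $VU=QUV$. We call $i+j$ the level of $\psi_{ij}$, and put
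\[
A_i=\sum_{i'\ge i,\ j}R\psi_{i'j},\qquad B_j=\sum_{j'\ge j,\ i}R\psi_{ij'},\qquad C_l=\sum_{i+j\le l}R\psi_{ij}.
\]
Transposing the indices and changing the sign of $x$ preserves \eqref{linear} and exchanges $(A,U,a)$ with $(B,V,b)$. Statements about columns therefore follow from those about rows.

\begin{lem}\label{basis}
{\rm(a)} The quotients $A_i/A_{i+1}$, $B_j/B_{j+1}$, $C_l/C_{l-1}$ are free of rank one. The operator $V$ acts on the first by $a_i$, and $U$ acts on the second by $b_j$. The third is generated by the common class $\varepsilon_l$ of all $\psi_{ij}$ of level $l$.

{\rm(b)} The map $M\to M/A_i\oplus M/B_j\oplus M/C_{i+j-1}$ is bijective.

{\rm(c)} The column $\Psi_i=(\psi_{i0},\dots,\psi_{i,n-1})^T$ is a basis of $A_i$ over $R[V^{\pm1}]$, and $\Psi_{i+1}=G_i(V)\Psi_i$.
\end{lem}

\begin{proof}
Fix $(i,j)$ and consider $\psi_{ij}$ together with the three rays
\[
\psi_{i-t,j+t},\qquad \psi_{i+t,j-t},\qquad \psi_{i,j+t}\qquad(t\ge1).
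\]
Since the coefficients are units, \eqref{linear} expresses each level through the next higher one. It also expresses each level through one of its elements and the next lower level. Arbitrary values on $\psi_{ij}$ and the rays thus extend uniquely to a solution of \eqref{linear}, and these elements form a basis of $M$.

The same eliminations can be made while keeping the first index at least $i$, or the second index at least $j$. Hence $A_i$, $B_j$, $C_{i+j}$ are spanned by the basis with the first, second, third ray removed, respectively. Comparing the bases at neighbouring points gives the freeness in (a), and then (b). The eigenvalues follow from $\psi_{i,j+1}\equiv-x_{ij}\psi_{ij}\pmod{A_{i+1}}$ and its transpose.

Finally, row $i$ spans $A_i$, and arbitrary values on this row extend to a solution of \eqref{linear}. This gives (c).
\end{proof}

\subsection{The action on filtrations}
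A \emph{state} is a triple $(A',B',\kappa)$ with $\kappa\in\Z$. Here $A'$ is a decreasing filtration of $M$ by $R[V^{\pm1}]$-submodules, with graded pieces free of rank one over $R$, such that $UA'_i=A'_{i+m}$ and $A_{i+c}\subset A'_i\subset A_{i-c}$ for some $c$. We write $a'_i$ for the eigenvalue of $V$ on $A'_i/A'_{i+1}$. The filtration $B'$ satisfies the transposed conditions. The \emph{standard state} is $(A,B,0)$. A state is \emph{transversal} if
\begin{equation}\label{trans2}
M\longrightarrow M/A'_i\oplus M/B'_j\oplus M/C_{i+j+\kappa-1}
\end{equation}
is bijective for all $i,j$. The same definitions apply over $k$ and over $E$.

The generators act on states as follows. The shift $\pi_1$ replaces $A'_i$ by $A'_{i+1}$ and $\kappa$ by $\kappa+1$. The reflection $r_i$ is \emph{applicable} if $V$ is not scalar on $A'_i/A'_{i+2}$ modulo the maximal ideal. It then replaces $A'_{i+1}$ by
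\[
A'_{i+2}+(V-a'_{i+1})A'_i ,
\]
and does the same for all indices congruent to $i$ modulo $m$. The image of $V-a'_{i+1}$ in $A'_i/A'_{i+2}$ is cyclic and non-zero modulo the maximal ideal, so it is a direct summand of rank one. The result is therefore a state, in which $a'_i$ and $a'_{i+1}$ are exchanged. This operation is an involution and commutes with extension of scalars. We define $\pi_2$ and $s_j$ in the same way, using $B'$ and $U$.

\begin{lem}\label{criterion}
Suppose that, over $k$, the word $w^N$ can be applied to the standard state and gives a transversal state. Then $\xi$ is confined in $N$ steps.
\end{lem}

\begin{proof}
(i) \emph{Transversality over $R$.} Applicability is tested over $k$, so the word can be applied over $R$. Let $(A',B',\kappa)$ be the result. Fix $i,j$ and put $l=i+j+\kappa-1$. Choose $I,J,L$ with $A'_i\subset A_I$, $B'_j\subset B_J$ and $L\ge\max(l,I+J-1)$. By Lemma \ref{basis}, the map $M\to M/A_I\oplus M/B_J\oplus M/C_L$ is split surjective, with kernel $H\simeq C_L/C_{I+J-1}$. Hence \eqref{trans2} is bijective if and only if
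\[
H\longrightarrow A_I/A'_i\oplus B_J/B'_j\oplus C_L/C_l
\]
is bijective. This is a map of free modules of finite rank, and it is bijective over $k$. So the state is transversal over $R$.

It follows that $A'_i\cap B'_j\cap C_{i+j+\kappa}$ is freely generated by a unique element $\psi'_{ij}$ with leading term $\varepsilon_{i+j+\kappa}$. The difference $\psi'_{i+1,j}-\psi'_{i,j+1}$ lies in this module, so it equals $x'_{ij}\psi'_{ij}$ with $x'_{ij}\in R$. If $x'_{ij}$ vanished in $k$, the reduction of $\psi'_{i+1,j}$ would lie in $A'_{i+1}\cap B'_{j+1}\cap C_{i+j+\kappa+1}=0$. Thus $x'_{ij}\in R^\times$.

(ii) \emph{Identification over $E$.} We claim that after any word, with resulting state $(A',B',\kappa)$ and resulting point $x'\in\T(E)$, there are elements $\psi'_{ij}\in A'_i\cap B'_j\cap C_{i+j+\kappa}$ with leading terms $\varepsilon_{i+j+\kappa}$ which satisfy \eqref{linear} with coefficients $x'$, and that
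\begin{equation}\label{frame}
\begin{gathered}
U\psi'_{ij}=q_1^{-i-j-\kappa}\psi'_{i+m,j},\qquad V\psi'_{ij}=q_2^{-i-j-\kappa}\psi'_{i,j+n},\\
a'_i=q_2^{-\kappa}a_i(x'),\qquad b'_j=q_1^{-\kappa}b_j(x').
\end{gathered}
\end{equation}
We use induction on the length of the word. A shift only relabels the elements. For a reflection let $x''=r_i(x')$. This is defined, and $a'_i\ne a'_{i+1}$, because $x'$ is a generic point of $\T$. Replace the rows congruent to $i+1$ by
\[
\psi''_{i+1,j}=\psi'_{i,j+1}+x''_{ij}\psi'_{ij},
\]
and keep the other rows. By \eqref{refactor} the new elements satisfy \eqref{linear} with coefficients $x''$. The conditions on $B'$, $C$ and the leading terms, and the relations \eqref{frame}, are immediate. Modulo $A'_{i+2}$ we have $\psi''_{i+1,j+1}\equiv-x''_{i+1,j}\psi''_{i+1,j}$. So $V$ acts on $\psi''_{i+1,j}$ by $q_2^{-\kappa}a_{i+1}(x'')=a'_i$. The corresponding eigenspace in $A'_i/A'_{i+2}$ is the image of $V-a'_{i+1}$. Hence $\psi''_{i+1,j}$ lies in the new filtration, and the claim is proved.

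By uniqueness over $E$, the units $x'_{ij}$ of (i) are the components of $\Phi^N$. Thus $\Phi^N$ is a morphism to $\T$ near $\xi$. Put $\xi'=\Phi^N(\xi)$.

(iii) \emph{The inverse.} Over $k$, the assignment $\psi_{ij}\mapsto\psi'_{ij}$ maps the module attached to $\xi'$ to $M$. It is bijective on the graded pieces of all three filtrations, because $\psi'_{ij}\notin A'_{i+1}$ and $\psi'_{ij}\notin B'_{j+1}$ by transversality. By \eqref{trans2} it is an isomorphism. It carries the standard state of $\xi'$ to $(A',B',\kappa)$, up to the shift of levels by $\kappa$, and it intertwines $U$ and $V$ up to scalars. The inverse word can therefore be applied at $\xi'$, and it leads to the transversal state $(A,B,0)$. By (i) and (ii), $\Phi^{-N}$ is a morphism near $\xi'$ with value $\xi$. This proves the lemma.
\end{proof}

\subsection{The spectral curve}
From now on we work over $k$. Let $\nu$ be the order of $Q$, and put $X=U^\nu$, $Y=V^\nu$. By Lemma \ref{basis}(c), $X$ acts on $A_0$ through the matrix
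\[
\mathcal L(V)=q_1^{-m\nu(\nu-1)/2}\operatorname{diag}(q_1^{-\nu j})_{0\le j<n}\ G_{\nu m-1}(V)\cdots G_0(V).
\]
By Lemma \ref{standard}, $\det(X-\mathcal L(V))$ is a polynomial $f(X,Y)$. It annihilates $A_0$, and hence $M$. The matrix $\mathcal L(0)$ is triangular and $\det\mathcal L$ is explicit, so
\begin{equation}\label{edges}
f(X,0)=\prod_{j=0}^{n-1}(X-b_j^\nu),\qquad f(0,Y)=c\prod_{i=0}^{m-1}(Y-a_i^\nu),\quad c\ne0 .
\end{equation}
Give $X$ the weight $m$ and $Y$ the weight $n$. Since $X$ and $Y$ raise levels by $\nu m$ and $\nu n$, the polynomial $f$ has weighted degree $mn$. Its top part $f_\infty$ is the characteristic polynomial of $X$ on $\bigoplus_lk\varepsilon_l$.

\begin{lem}\label{irred}
If {\rm(R3)} holds, then $f$ is irreducible.
\end{lem}

\begin{proof}
Write $m=dm_0$ and $n=dn_0$ with $d=\gcd(m,n)$. We have $X^{n_0}\varepsilon_l=\gamma_lY^{m_0}\varepsilon_l$, where
\[
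\gamma_l^2=\Bigl(q_1^{-2n_0l-mn_0(\nu n_0-1)}\,q_2^{2m_0l+nm_0(\nu m_0-1)}\Bigr)^{\nu}.
\]
Hence $f_\infty$ is a product of $d$ irreducible factors of the form $X^{n_0}-\gamma_lY^{m_0}$.

Let $f_1$ be a non-constant proper factor of $f$. After scaling, its top part is a product of $d'$ of these factors, with $0<d'<d$. By \eqref{edges},
\[
f_1(X,0)=\prod_{j\in J}(X-b_j^\nu),\qquad f_1(0,Y)=\pm\gamma\prod_{i\in I}(Y-a_i^\nu),
\]
where $|J|=d'n_0$, $|I|=d'm_0$, and $\gamma$ is a product of $\gamma_l$'s. Put $\rho=\prod_Jb_j/\prod_Ia_i$. Comparing the two values of $f_1(0,0)$ gives $\rho^{2\nu}=\gamma^2=\theta^\nu$ for some $\theta\in\langle q_1,q_2\rangle$. Every $\nu$-th root of unity is a power of $Q$. Thus $\rho^2\in\langle q_1,q_2\rangle$, contrary to (R3).
\end{proof}

Let $\Gamma$ be the closure of $f=0$ in the toric surface of the triangle with vertices $(0,0),(n,0),(0,m)$. It is an integral projective curve. The three vertex coefficients of $f$ are non-zero, so $\Gamma$ avoids the fixed points of the torus. It is therefore covered by three affine charts, whose rings are the images in $k(\Gamma)$ of
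\[
k[X,Y^{\pm1}],\qquad k[X^{\pm1},Y],\qquad k[X^\alpha Y^\beta:\ \alpha,\beta\in\Z,\ m\alpha+n\beta\le0].
\]
These rings preserve every $A_i$, every $B_j$ and every $C_l$, respectively.

\subsection{Proof of Theorem \ref{thmB}}
We verify the hypothesis of Lemma \ref{criterion}.

(i) \emph{All reflections are applicable.} Let $\lambda$ be one of the finitely many values of the $a_i$, $i\in\Z$. A subscript $\lambda$ denotes localisation at the ideal $(V-\lambda)$ of $k[V^{\pm1}]$. List the distinct modules among the $A_{i,\lambda}$ as a chain
\[
\cdots\supset\Lambda^\lambda_t\supset\Lambda^\lambda_{t+1}\supset\cdots,\qquad \Lambda^\lambda_0=A_{0,\lambda}.
\]
At all other maximal ideals, $A_i$ has the same localisation as $M$.

We claim that every state reached from the standard one has the same chains. That is, $A'_{i,\lambda}=\Lambda^\lambda_{t_\lambda(i)}$, where $t_\lambda(i+1)-t_\lambda(i)$ is $1$ if $a'_i=\lambda$ and $0$ otherwise. This is preserved by the shifts and by the $s_j$. For $r_i$ there are two cases.

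If $a'_i\ne a'_{i+1}$, then $r_i$ is applicable. It exchanges the two eigenlines of $A'_i/A'_{i+2}$, so no new localisation appears.

If $a'_i=a'_{i+1}=\lambda$, then $A'_i/A'_{i+2}=\Lambda^\lambda_t/\Lambda^\lambda_{t+2}$ for some $t$. In the standard state these two steps of the chain occur at indices $i_0<i_1$. Suppose that $i_1=i_0+cm$. Then $Q^c=1$, and $U^c$ shifts the chain by one step. In the present state the two steps would then also be $cm$ apart, whereas they are adjacent. So $i_0\not\equiv i_1\pmod m$, and (L1) applies. By Lemma \ref{basis}(c) it says that $V-\lambda$ has a one-dimensional cokernel on $\Lambda^\lambda_t/\Lambda^\lambda_{t+2}$. Thus $r_i$ is applicable. The image of $V-\lambda$ is $\Lambda^\lambda_{t+1}/\Lambda^\lambda_{t+2}$, so the filtration is unchanged.

This proves the claim. In both cases $r_i$ acts by the linear rule
\begin{equation}\label{rule}
t_\lambda(i+1)\longmapsto t_\lambda(i)+t_\lambda(i+2)-t_\lambda(i+1),
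\end{equation}
while $\pi_1$ replaces $t_\lambda(i)$ by $t_\lambda(i+1)$. The same holds for $B'$.

(ii) \emph{A power of $w$ shifts the chains.} The sequence $(a'_i)$ has period $\nu m$, and $w$ permutes its terms. So some power of $w$ restores it, and this power adds a constant to each function $t_\lambda$. The rules above commute with adding constants, so further powers add multiples of the same constants.

The operator $X$ shifts the chain at $\lambda$ by $\mu_y$ steps, where $y=\lambda^\nu$ and $\mu_y$ is the multiplicity of $y$ as a root of $f(0,Y)$. For a sufficiently divisible $N$, the state $(A',B',\kappa)$ produced by $w^N$ therefore satisfies
\[
A'_{i,\lambda}=X^{d_y}A_{i,\lambda}\qquad\text{for all }i,
\]
with integers $d_y$. The exponent depends only on $y$, because $U$ carries the chain at $\lambda$ to the chain at $Q\lambda$ and commutes with $X$.

Let $\kappa_1,\kappa_2$ be the sums of the exponents of $\pi_1,\pi_2$ in $w$. In the standard state $\sum_\lambda t_\lambda(i)=i$. This sum is unchanged by \eqref{rule} and is increased by one by $\pi_1$. Each $y$ comes from $\nu$ values of $\lambda$, so
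\begin{equation}\label{degree}
\sum_y\mu_yd_y=N\kappa_1/\nu .
\end{equation}
In the same way, the localisations of $B'_j$ are those of $Y^{d'_z}B_j$, where $z$ runs through the roots of $f(X,0)$. If $\mu'_z$ denotes the multiplicity of $z$, then $\sum_z\mu'_zd'_z=N\kappa_2/\nu$. Finally $\kappa=N(\kappa_1+\kappa_2)$. We take $N$ divisible by $\nu m$ and put $d_\infty=\kappa/(\nu m)$, so that $C_{l+\kappa}=X^{d_\infty}C_l$.

(iii) \emph{The shift comes from a function on $\Gamma$.} Let $D$ be the Cartier divisor on $\Gamma$ with local equations $X^{d_y}$ at $(0,y)$, $Y^{d'_z}$ at $(z,0)$, $X^{d_\infty}$ at the points at infinity, and $1$ elsewhere. By \eqref{edges}, $X$ vanishes to order $\mu_y$ at $(0,y)$, and so has a pole of total order $m$ at infinity. Likewise $Y$ vanishes to order $\mu'_z$ at $(z,0)$. By \eqref{degree},
\[
\deg D=\frac{N\kappa_1}{\nu}+\frac{N\kappa_2}{\nu}-md_\infty=0 .
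\]
Replacing $N$ by $eN$ replaces $D$ by $eD$. By Lemma \ref{standard} we may thus assume that $D=\operatorname{div}g$.

The function $g$ is a unit of $k[X^{\pm1},Y^{\pm1}]/(f)$, so $gM=M$. The function $gX^{-d_y}$ is a unit at all points of the first chart with $Y=y$. Hence $gA_i$ and $A'_i$ have the same localisations everywhere, and $gA_i=A'_i$. Similarly $gB_j=B'_j$. The function $gX^{-d_\infty}$ is a unit on the third chart, so $gC_l=C_{l+\kappa}$.

Thus $g$ transforms the bijection of Lemma \ref{basis}(b) into the map \eqref{trans2}. The state is transversal, and Lemma \ref{criterion} completes the proof. \qed

\subsection{Arbitrary values of $Q$}
If $Q$ generates $\F_p^\times$, then (R1) never holds. Nevertheless, at any given time step, few parameters can produce a point which is not confined.

\begin{cor}
There is a constant $c_0=c_0(m,n,w)$ with the following property. For every prime $p$ and all $q_1,q_2\in\F_p^\times$, for all but at most $c_0p^{m+n-2}$ of the $(p-1)^{m+n-1}$ values of the parameters $(a,b)$, every $\F_p$-point of the phase space is confined.
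\end{cor}

\begin{proof}
The row and column products satisfy one relation, so they range over a torus $\Pi$ of dimension $m+n-1$. The set $\T\setminus\bigcup_N\T_N$ is closed. Its image $Z$ in the space of all parameters, including $q_1,q_2$, is constructible over $\Z$.

Fix $p,q_1,q_2$. By Theorem \ref{thmB}, every $\overline{\F}_p$-point of the corresponding fibre of $Z$ violates one of (R1)--(R3). These violations form finitely many hypersurfaces in $\Pi$, so the fibre is not dense. Write $Z$ as a finite union of locally closed sets defined by fixed polynomials over $\Z$. In our fibre each piece is either empty, or contained in the zero set of one of these polynomials which does not vanish identically there. Such a zero set has $O(p^{m+n-2})$ points over $\F_p$, with a constant depending only on the degree.
\end{proof}

\section{Concluding remarks}

We have proved almost good reduction for the \PI{} equations of every order, and for the KNY systems of every type under explicit conditions. As a consequence these systems have a reversible time evolution over $\F_p$. Send each point to its image after the least number of steps in which it is confined. This map is injective, since a coincidence of two images after $N_1<N_2$ steps would confine the second point in $N_2-N_1$ steps. It therefore permutes $\T(\F_p)$ in the case of \eqref{qP1}, and the set of points satisfying (R1)--(R3) in the KNY case. Since each step is a local isomorphism over $\Z$, the same construction works modulo every power of $p$.

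Some questions remain open here. The bound $N_0$ comes from a Noetherian argument, and we have no explicit value for it. We have not shown that (L1), (L2) or (R3) is necessary. Theorem \ref{thmA} concerns unit initial values, whereas for $K=2$ the statement in \cite{Kanki26} also allows initial values divisible by $p$. We do not know whether this extends to larger $K$.

\begin{thebibliography}{99}
\bibitem{BD} M. Bia{\l}ecki and A. Doliwa, Algebro-geometric solution of the discrete KP equation over a finite field out of a hyperelliptic curve, Commun. Math. Phys. 253 (2005), 157--170.
\bibitem{CT} A. S. Carstea and T. Takenawa, Space of initial conditions and geometry of two 4-dimensional discrete Painlev\'e equations, arXiv:1810.01664.
\bibitem{HI} A. N. W. Hone and R. Inoue, Discrete Painlev\'e equations from Y-systems, J. Phys. A 47 (2014), 474007.
\bibitem{ILP} R. Inoue, T. Lam and P. Pylyavskyy, Toric networks, geometric $R$-matrices and generalized discrete Toda lattices, arXiv:1504.03448.
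\bibitem{JR} N. Joshi and P. Roffelsen, Arithmetic dynamics of a discrete Painlev\'e equation, arXiv:2508.18578.
\bibitem{KNY1} K. Kajiwara, M. Noumi and Y. Yamada, Discrete dynamical systems with $W(A^{(1)}_{m-1}\times A^{(1)}_{n-1})$ symmetry, Lett. Math. Phys. 60 (2002), 211--219.
\bibitem{KNY2} K. Kajiwara, M. Noumi and Y. Yamada, $q$-Painlev\'e systems arising from $q$-KP hierarchy, Lett. Math. Phys. 62 (2002), 259--268.
\bibitem{Kanki13} M. Kanki, Integrability of discrete equations modulo a prime, SIGMA 9 (2013), 056.
\bibitem{Kanki26} M. Kanki, Several results on the almost good reduction property to the $q$-discrete Painlev\'e equations over the field of $p$-adic numbers, arXiv:2609.33105.
\bibitem{KMTT} M. Kanki, J. Mada, K. M. Tamizhmani and T. Tokihiro, Discrete Painlev\'e II equation over finite fields, J. Phys. A 45 (2012), 342001.
\bibitem{KMT} M. Kanki, J. Mada and T. Tokihiro, The space of initial conditions and the property of an almost good reduction in discrete Painlev\'e II equations over finite fields, arXiv:1209.0223.
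\bibitem{vMM} P. van Moerbeke and D. Mumford, The spectrum of difference operators and algebraic curves, Acta Math. 143 (1979), 93--154.
\bibitem{Okubo} N. Okubo, Co-primeness preserving higher dimensional extension of $q$-discrete Painlev\'e I, II equations, arXiv:1704.05403.
\bibitem{SW} G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985), 5--65.
\bibitem{STC} A. Stokes, T. Takenawa and A. S. Carstea, On the geometry of a 4-dimensional extension of a $q$-Painlev\'e I equation with symmetry type $A_1^{(1)}$, arXiv:2506.21092.
\bibitem{Takenawa} T. Takenawa, The extended Weyl group $\widetilde W(D_5^{(1)})$ as an extension of KNY's birational representation of $\widetilde W(A_1^{(1)}\times A_3^{(1)})$, arXiv:nlin/0203029.
\end{thebibliography}

\end{document}
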